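\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{|\!|\!|#1|\!|\!|}

\title[Ergodicity of products of random positive operators]
{A short proof of ergodicity for products of random positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider products $M_{0,n}=M_0\cdots M_{n-1}$ of a stationary ergodic
sequence of positive kernels on a measurable space. Ligonni\`ere showed that,
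under a generalized Doeblin condition, these products become of rank one at a
geometric rate, that the direction of $\mu M_{0,n}$ converges in distribution,
and that its mass grows at the rate given by the Lyapunov exponent. We give a
short proof of this theorem. It rests on one lower bound, which is applied to
two functions in both orders. The two resulting estimates are multiplied, and
the Cauchy--Schwarz inequality removes all the unknown quantities. The error
bound obtained in this way does not involve the inverse of a Doeblin
coefficient, the main source of difficulty in the earlier argument, and it
gives the optimal geometric rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
Furstenberg and Kesten \cite{FK60} showed that the norm of a product
$M_{0,n}=M_0\cdots M_{n-1}$ of stationary ergodic random matrices has a
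deterministic exponential growth rate. More can be said when the entries are
nonnegative. Using the contraction of the Hilbert distance discovered by
Birkhoff \cite{Bir57}, Hennion \cite{Hen97} proved that a product which
eventually has positive entries is asymptotically of rank one. If
$\mu M_{0,n}$ describes a multitype population in a random environment, this
means that the initial population $\mu$ affects the distant future only through
one scalar factor.

With infinitely many types, Birkhoff's contraction requires a uniform
positivity which fails in models as simple as infinite Leslie matrices.
Ligonni\`ere \cite[Theorem~2.1]{Lig25} obtained an analogue of Hennion's result
on an arbitrary measurable space under a one-sided, Doeblin-type condition. His
proof builds on the work of Champagnat and Villemonais \cite{CV16,CV18} and of
Bansaye, Cloez and Gabriel \cite{BCG20}. Like them, he uses a family of
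auxiliary Markov operators from the theory of Feynman--Kac semigroups, for
which we refer to \cite{DM02,DHJ23}.

Two things have to be controlled: the direction of $\mu M_{0,n}$, and the way
its mass depends on $\mu$. If $\gamma_k\in[0,1]$ denotes the Doeblin
coefficient at time $k$, the direction forgets $\mu$ at the speed
$q_n=\prod_{k<n}(1-\gamma_k)$. The method of \cite{CV18,BCG20,Lig25} deduces
the estimate on masses from the estimate on directions, with an error of order
$q_n/\gamma_{n-1}$. In a random environment $\gamma_{n-1}$ may be very small or
zero. A large part of the proof in \cite{Lig25} therefore consists in selecting
random times at which it is not, controlling these times, and transferring
estimates from them to all other times.

Here we estimate the masses directly. Write $m_{0,n}=M_{0,n}\one$. For
$n\le N$, a backward induction gives
\[
 m_{0,N}\ \ge\ \Big(\sum_{k<n}p_kt_k\Big)\,m_{0,n}
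 \qquad\text{and}\qquad
 m_{0,n}\ \ge\ \Big(\sum_{k<n}\frac{p_k}{t_k}\Big)\,m_{0,N},
\]
where the weights $p_k\ge0$ add up to $1-q_n$. We need no information on the
numbers $t_k>0$, except that they are the same in both inequalities. By
Cauchy--Schwarz, the product of the two sums is at least $(1-q_n)^2$. Hence
$m_{0,n}$ and $m_{0,N}$ are proportional up to a relative error $O(q_n)$,
whatever the value of $\gamma_{n-1}$. The same induction controls the
directions, and the theorem follows quickly.

The one-step inequality \eqref{eq:step} from which we start is not new: it is
the minorization of \cite{CV16,BCG20}, written without normalization. The $p_k$
are the probabilities of the first regeneration time in the splitting method of
\cite{AN78,Num78}. Our contribution is to keep the iterated lower bound
explicit and to use it symmetrically. We are not aware of an earlier use of
this argument.

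\subsection{Framework and notations}\label{subs:framework}
We keep the setting of \cite{Lig25}. Let $\XX$ be a nonempty measurable space.
We write $\B(\XX)$ for its bounded measurable functions and $\M(\XX)$ for its
finite signed measures, with a subscript $+$ for the nonnegative ones, and
$\M_1(\XX)$ for its probability measures. The total variation norm
$\|\mu\|=|\mu|(\XX)$ makes $\M(\XX)$ a Banach space, in which $\M_1(\XX)$ is
closed.

Let $\mathcal K^+$ be the set of nonnegative kernels $Q(x,dy)$ on $\XX$ for
which $\op{Q}=\sup_xQ(x,\XX)$ is finite. Kernels are composed in the usual way,
and they act on functions and measures by
\[
 Qf(x)=\int f(y)\,Q(x,dy),\qquad (\mu Q)(f)=\mu(Qf).
\]
If $\mu\in\M_+(\XX)$ and $\mu Q\ne0$, we put $\mu\cdot Q=\mu Q/\|\mu Q\|$.

Let $\theta$ be a measure preserving map of a probability space
$(\Omega,\mathcal A,\PP)$, and let $M:\Omega\to\mathcal K^+$ be measurable. For
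$0\le k\le n$, set
\[
 M_k=M\circ\theta^k,\qquad M_{k,n}=M_k\cdots M_{n-1},\qquad
 m_{k,n}=M_{k,n}\one,
\]
an empty product being the identity. Thus $m_{n,n}=\one$,
$\op{M_{k,n}}=\|m_{k,n}\|_\infty$, and $M_{k,n}m_{n,N}=m_{k,N}$ for $N\ge n$.
For $\mu\in\M_+(\XX)$ we have $\|\mu M_{k,n}\|=\mu(m_{k,n})$.

As in \cite{Lig25}, measurability of $M$ is understood to make $m_{0,n}(x)$,
$\op{M_{0,n}}$ and $\mu\cdot M_{0,n}$ random variables. A random variable in a
Banach space has its usual meaning: a Borel map whose values lie almost surely
in a separable subset. The separability is automatic if $\XX$ is countable or
if $\Omega$ is a standard probability space \cite{Fre81}. It is used only for
convergence in distribution, and Remark~\ref{rem:invertible} dispenses with it
whenever the invertible extension used in \cite{Lig25} is available.

\subsection{Assumptions}
A measurable map $(\nu,c,d):\Omega\to\M_1(\XX)\times[0,1]^2$ is an
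\emph{admissible triplet} if, almost surely,
\begin{align}
 M_0f&\ge c\,\nu(f)\,m_{0,1}
   &&\text{for all }f\in\B_+(\XX),\label{eq:c}\\
 \nu(m_{1,N})&\ge d\,\|m_{1,N}\|_\infty
   &&\text{for all }N\ge1.\label{eq:d}
\end{align}
Its Doeblin coefficient is $\gamma=cd$. The four hypotheses below are those of
\cite{Lig25}.
\begin{itemize}
\item[\textbf{A1.}] The map $\theta$ is ergodic.
\item[\textbf{A2.}] Almost surely, $m_{0,1}(x)>0$ for every $x\in\XX$.
\item[\textbf{A3.}] $\EE\big[\log^+\op{M_0}\big]<\infty$.
\item[\textbf{A4.}] Some admissible triplet satisfies $\PP[\gamma>0]>0$.
\end{itemize}

\section{Statement of the results and structure of the paper}

\subsection{Main results}
Fix a triplet as in \textbf{A4}, and write
\[
 (\nu_k,c_k,d_k,\gamma_k)=(\nu,c,d,\gamma)\circ\theta^k,\qquad
 q_n=\prod_{k=0}^{n-1}(1-\gamma_k),\qquad
 \bar\gamma=\exp\EE[\log(1-\gamma)].
\]
By \textbf{A4}, we have $0\le\bar\gamma<1$.

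\begin{theorem}\label{thm:main}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}.
\begin{enumerate}
\item[i)] Almost surely, there is a positive function $h\in\B(\XX)$ with the
following property. For every $\delta\in(\bar\gamma,1)$ there is $n_0$ such
that, for all $n\ge n_0$ and all nonzero $\mu_1,\mu_2\in\M_+(\XX)$,
\begin{equation}\label{eq:main}
 \Big\|\mu_1M_{0,n}-\frac{\mu_1(h)}{\mu_2(h)}\,\mu_2M_{0,n}\Big\|
 \le\delta^n\,\|\mu_1M_{0,n}\|.
\end{equation}
Every function with this property is a constant multiple of $h$.
\item[ii)] There is a law $\Lambda$ on $\M_1(\XX)$ such that, for every
$\mu\in\M_1(\XX)$, the law of $\mu\cdot M_{0,n}$ converges weakly to $\Lambda$,
the space $\M_1(\XX)$ carrying the total variation distance.
\item[iii)] If \textbf{A3} holds too, then almost surely, for every nonzero
$\mu\in\M_+(\XX)$,
\[
 \lim_{n\to\infty}\frac1n\log\|\mu M_{0,n}\|
 =\lambda:=\inf_{N\ge1}\frac1N\,\EE\big[\log\op{M_{0,N}}\big]
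 \in[-\infty,\infty).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.1]{Lig25}, where \eqref{eq:main} is stated for
$\delta$ in the subinterval $(\bar\gamma^{\PP[\gamma>0]},1)$. The proof shows
that $\delta^n$ can be replaced by $4q_n/(1-q_n)^2$ at every time $n$ such that
$q_n<1$. The further results of \cite{Lig25} on independent sequences are not
discussed here.

\subsection{Structure of the paper}
Section~\ref{sec:proofs} contains the whole proof.
Subsections~\ref{subs:contraction} and~\ref{subs:asymptotic} are deterministic
and elementary. Stationarity enters in Subsection~\ref{subs:proof}, together
with the only outside results that we need: the ergodic theorems of Birkhoff
and Kingman, and the completeness of the space of laws on a complete separable
metric space. Section~\ref{sec:comparison} compares our estimates with the
earlier ones and shows that the rate $\bar\gamma$ cannot be lowered.

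\section{Proofs}\label{sec:proofs}

\subsection{Contraction results based on an explicit lower bound}
\label{subs:contraction}
In this subsection and the next, we fix $\omega$ such that the positivity in
\textbf{A2} and the inequalities \eqref{eq:c}, \eqref{eq:d} hold at
$\theta^k\omega$ for all $k\ge0$. Almost every $\omega$ is of this kind. All
the functions $m_{k,n}$ are then bounded and everywhere positive. Set
\[
 p_k=\gamma_kq_k=q_k-q_{k+1},\qquad\text{so that}\qquad
 \sum_{k=0}^{n-1}p_k=1-q_n.
\]

\begin{lemma}\label{lem:lower}
Let $0\le n\le N$, $f\in\B_+(\XX)$ and $g=m_{n,N}$. Then
\[
 M_{0,n}f\ \ge\ \Big(\sum_{k=0}^{n-1}p_kt_k\Big)\,M_{0,n}g,
 \qquad\text{where}\quad
 t_k=\frac{\nu_k(M_{k+1,n}f)}{\nu_k(M_{k+1,n}g)}.
\]
In particular, taking $N=n$, this holds for $g=\one$.
\end{lemma}

\begin{proof}
Let $k<n$. By \eqref{eq:d}, we have
$d_km_{k,N}=M_k(d_km_{k+1,N})\le\nu_k(m_{k+1,N})\,m_{k,k+1}$. Together with
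\eqref{eq:c}, this gives
\begin{equation}\label{eq:step}
 M_ku\ \ge\ \gamma_k\,\frac{\nu_k(u)}{\nu_k(m_{k+1,N})}\;m_{k,N}
 \qquad\text{for all }u\in\B_+(\XX).
\end{equation}
Put $a_n=0$ and $a_k=\gamma_kt_k+(1-\gamma_k)a_{k+1}$, so that
$a_0=\sum_{k<n}p_kt_k$. Since $M_{k,n}g=m_{k,N}$, it suffices to prove
$M_{k,n}f\ge a_km_{k,N}$ by backward induction on $k$. For $k=n$ this says that
$f\ge0$. If it holds at $k+1$, we may apply \eqref{eq:step} to
$u=M_{k+1,n}f-a_{k+1}m_{k+1,N}\ge0$. We obtain
\[
 M_{k,n}f-a_{k+1}m_{k,N}\ \ge\ \gamma_k\,(t_k-a_{k+1})\,m_{k,N},
\]
which is the claim at $k$.
\end{proof}

\begin{proposition}\label{prop:contraction}
For $0\le n\le N$, nonzero $\mu_1,\mu_2\in\M_+(\XX)$ and $x,y\in\XX$,
\begin{gather}
 \|\mu_1\cdot M_{0,n}-\mu_2\cdot M_{0,n}\|\le2q_n,\label{eq:direction}\\
 m_{0,N}(x)\,m_{0,n}(y)\ \ge\ (1-q_n)^2\,m_{0,n}(x)\,m_{0,N}(y).
 \label{eq:mass}
\end{gather}
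\end{proposition}

\begin{proof}
Take $g=\one$ in Lemma~\ref{lem:lower} and integrate against $\mu_i$. This
shows that both probability measures $\mu_i\cdot M_{0,n}$ dominate the measure
$\sum_{k<n}p_k\,(\nu_k\cdot M_{k+1,n})$, of mass $1-q_n$. The two remainders
have mass $q_n$, whence \eqref{eq:direction}.

Next apply the lemma to $(f,g)=(m_{n,N},\one)$ and to $(f,g)=(\one,m_{n,N})$.
With $t_k=\nu_k(m_{k+1,N})/\nu_k(m_{k+1,n})>0$, we get
\[
 \frac{m_{0,N}(x)}{m_{0,n}(x)}\cdot\frac{m_{0,n}(y)}{m_{0,N}(y)}
 \ \ge\ \Big(\sum_{k<n}p_kt_k\Big)\Big(\sum_{k<n}\frac{p_k}{t_k}\Big)
 \ \ge\ \Big(\sum_{k<n}p_k\Big)^2
\]
by the Cauchy--Schwarz inequality. This is \eqref{eq:mass}.
\end{proof}

\subsection{Asymptotic estimates}\label{subs:asymptotic}

\begin{proposition}\label{prop:approx}
Suppose that $q_n\to0$. Then $h_n=m_{0,n}/\|m_{0,n}\|_\infty$ converges
uniformly to a measurable function $h:\XX\to(0,1]$. Whenever $q_n<1$, all
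nonzero $\mu_1,\mu_2\in\M_+(\XX)$ satisfy
\begin{equation}\label{eq:explicit}
 \Big\|\mu_1M_{0,n}-\frac{\mu_1(h)}{\mu_2(h)}\,\mu_2M_{0,n}\Big\|
 \le\frac{4q_n}{(1-q_n)^2}\,\|\mu_1M_{0,n}\|.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:mass}, for $n\le N$ and $x,y\in\XX$,
\begin{equation}\label{eq:cross}
 h_N(x)\,h_n(y)\ \ge\ (1-q_n)^2\,h_n(x)\,h_N(y).
\end{equation}
Taking the supremum over $y$ gives $h_N\ge(1-q_n)^2h_n$, and taking it over $x$
gives $h_n\ge(1-q_n)^2h_N$. Both functions have values in $(0,1]$, so
$\|h_N-h_n\|_\infty\le2q_n$. Hence $(h_n)$ has a uniform limit $h$, and
$h\ge(1-q_n)^2h_n>0$ for any $n$ with $q_n<1$.

Fix such an $n$ and set
\[
 s=\frac{\mu_1(h)\,\mu_2(h_n)}{\mu_1(h_n)\,\mu_2(h)}.
\]
Letting $N\to\infty$ in \eqref{eq:cross} and integrating against
$\mu_1(dx)\mu_2(dy)$ gives $s\ge(1-q_n)^2$. Exchanging $\mu_1$ and $\mu_2$
gives the same bound for $1/s$. Therefore
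$|1-s|\le(1-q_n)^{-2}-1\le2q_n/(1-q_n)^2$. After division by
$\|\mu_1M_{0,n}\|$, the left side of \eqref{eq:explicit} becomes
\[
 \|\mu_1\cdot M_{0,n}-s\,(\mu_2\cdot M_{0,n})\|
 \ \le\ 2q_n+|1-s|\ \le\ \frac{4q_n}{(1-q_n)^2},
\]
where we used \eqref{eq:direction}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subs:proof}
By Birkhoff's theorem, the ergodic averages of a random variable with values in
$[-\infty,0]$ converge almost surely to its expectation (the nonintegrable case
follows by truncation). For $\log(1-\gamma)$, this reads
\begin{equation}\label{eq:birkhoff}
 q_n^{1/n}\longrightarrow\bar\gamma<1\qquad\text{almost surely.}
\end{equation}
In particular, almost surely, $q_n\to0$ and Proposition~\ref{prop:approx}
applies.

\begin{proof}[Proof of assertion i)]
By \eqref{eq:birkhoff}, for each $\delta\in(\bar\gamma,1)$ we have
$4q_n/(1-q_n)^2\le\delta^n$ for all large $n$. So \eqref{eq:main} follows from
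\eqref{eq:explicit}. If $\tilde h$ also satisfies \eqref{eq:main}, take
$\mu_1=\delta_x$, $\mu_2=\delta_y$ and compare total masses. This gives
$\tilde h(x)/\tilde h(y)=\lim_n m_{0,n}(x)/m_{0,n}(y)=h(x)/h(y)$.
\end{proof}

\begin{proof}[Proof of assertion ii)]
We use the following fact \cite[Theorem~11.3.3 and Corollary~11.5.5]{Dud02}. On
the Borel laws of a complete separable metric space, the distance
\[
 \beta(P,P')=\sup\big\{|P(F)-P'(F)|:\
 \|F\|_\infty+\operatorname{Lip}(F)\le1\big\}
\]
is complete and metrizes weak convergence.

Let $\mu,\mu'\in\M_1(\XX)$, and let $\Lambda_n,\Lambda'_n$ be the laws of
$X_n=\mu\cdot M_{0,n}$ and $X'_n=\mu'\cdot M_{0,n}$. These countably many laws
are carried by one closed separable subset of $\M_1(\XX)$. Apply
\eqref{eq:direction} at $\theta^j\omega$ to the measures $\mu M_{0,j}(\omega)$
and $\mu'$. This yields, almost surely,
\begin{equation}\label{eq:shift}
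 \|X_{n+j}-X'_n\circ\theta^j\|\le2\,q_n\circ\theta^j\qquad(n,j\ge0).
\end{equation}
Since $\theta$ preserves $\PP$, we get
$\beta(\Lambda_{n+j},\Lambda'_n)\le2\EE[q_n]$, and $\EE[q_n]\to0$ by dominated
convergence. The choice $\mu'=\mu$ shows that $(\Lambda_n)$ is Cauchy, so it
has a weak limit $\Lambda$. The choice $j=0$ shows that $\Lambda$ does not
depend on $\mu$.
\end{proof}

\begin{proof}[Proof of assertion iii)]
Kingman's theorem \cite{Kin73} states that if $\theta$ is ergodic,
$f_{n+j}\le f_n+f_j\circ\theta^n$ and $\EE[f_1^+]<\infty$, then
$f_n/n\to\inf_N\EE[f_N]/N\in[-\infty,\infty)$ almost surely. By \textbf{A3} and
submultiplicativity, it applies to $f_n=\log\op{M_{0,n}}$. By
Proposition~\ref{prop:approx}, almost surely, every nonzero $\mu\in\M_+(\XX)$
satisfies
\[
 \frac{\|\mu M_{0,n}\|}{\op{M_{0,n}}}=\mu(h_n)
 \longrightarrow\mu(h)\in(0,\infty).
\]
So $n^{-1}\log\|\mu M_{0,n}\|$ has the same limit $\lambda$ as $f_n/n$.
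\end{proof}

\begin{remark}\label{rem:invertible}
The proof of ii) in \cite{Lig25} passes to an invertible extension of $\theta$
and reverses time. In that setting ii) follows from \eqref{eq:shift} without
any separability. Indeed, $Y_n=X_n\circ\theta^{-n}$ has the law of $X_n$, and
$\|Y_{n+j}-Y_n\|\le2\,q_n\circ\theta^{-n}$. The right side is nonincreasing in
$n$ and its mean tends to $0$, so it tends to $0$ almost surely. Thus $(Y_n)$
converges almost surely in total variation. The case $j=0$ of \eqref{eq:shift}
shows that the limit does not depend on $\mu$.
\end{remark}

\section{Comparison with earlier estimates}\label{sec:comparison}

\subsection{The estimate on masses}
Inequality \eqref{eq:direction} is known; see \cite[Theorem~2.1]{CV18},
\cite{BCG20} and \cite[Proposition~3.1]{Lig25}. These papers estimate the
masses by testing it against $m_{n,N}$. The resulting error
$2q_n\|m_{n,N}\|_\infty$ is made relative by means of the bound
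\[
 (\mu\cdot M_{0,n})(m_{n,N})\ge\gamma_{n-1}\|m_{n,N}\|_\infty,
\]
which uses the minorization at the last step only. This loss appears as the
factor $1/d'_v$ in \cite[Proposition~3.1]{CV18}, as the constant $\alpha$ in
\cite[Theorem~2.3]{BCG20}, and as the error term $q_n/\gamma_{n-1}$ in
\cite{Lig25}.

Inequality \eqref{eq:mass} has no such loss. It makes unnecessary the random
times of \cite[Lemma~3.3]{Lig25}, the passage between these times and the
others in \cite[Proposition~3.4]{Lig25}, and the separate comparison of norms
in \cite[Lemma~3.6]{Lig25}. It is also useful without stationarity. For a
deterministic sequence with $\gamma_k=1/(k+2)$, one has $q_n/\gamma_{n-1}=1$
for all $n\ge1$, whereas \eqref{eq:explicit} gives a relative error $O(1/n)$.

In geometric terms, \eqref{eq:mass} says that the Hilbert distance $d_H$
between $m_{0,n}$ and $m_{0,N}$ satisfies $1-e^{-d_H/2}\le q_n$. Bounded
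functions of the Hilbert distance have been used before, for instance in
\cite{Hen97,CF23}. Here only the mass functions are compared, and \eqref{eq:d}
holds for each of them. This is why no uniform positivity of the kernels is
needed.

\subsection{A situation where the rate is attained}
Let $\theta$ be ergodic, and let $\gamma$ be any random variable with values in
$[0,1]$ such that $\PP[\gamma>0]>0$. On $\XX=\{0,1\}$, define
$\delta_xM=\gamma\delta_0+(1-\gamma)\delta_x$. All the functions $m_{k,n}$ equal
$\one$, so the triplet $(\delta_0,\gamma,1)$ is admissible and $h=\one$. Moreover
\[
 \|\delta_1M_{0,n}-\delta_0M_{0,n}\|=\|q_n(\delta_1-\delta_0)\|=2q_n.
\]
By \eqref{eq:birkhoff}, the bound \eqref{eq:main} fails for all large $n$
whenever $0<\delta<\bar\gamma$. Thus, whatever the law of $\gamma$, the
threshold $\bar\gamma$ in Theorem~\ref{thm:main} cannot be lowered.

\end{document}
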